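# Stochastic McKean–Vlasov limits with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the empirical measure flows of McKean–Vlasov particle systems with common noise whose coefficients are only measurable in time and space. If the idiosyncratic noise is uniformly elliptic, then every cluster point has a density in $\mathbb L^{1+1/d}$ at almost every time. It solves the formally limiting martingale problem as soon as the coefficients are continuous in the measure argument, for setwise convergence, at measures with such a density. The drift may contain a singular interaction of critical integrability. The exponent $1+1/d$ is optimal, both for regularity and for stability. Our main tool is an estimate that is uniform in the number of particles. It comes from applying Itô's formula to the value of an assignment problem.

## INTRODUCTION

This paper concerns the behavior as $n\to\infty$ of the system of $\mathbb R^d$-valued particles

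$$
\begin{cases}\displaystyle X^{i,n}_t=X^{i,n}_0+\int_0^t b_s(X^{i,n}_s,\mu^n_s)\,\mathrm ds+\int_0^t\sigma_s(X^{i,n}_s,\mu^n_s)\,\mathrm dB^{i,n}_s+\int_0^t\bar\sigma_s(X^{i,n}_s,\mu^n_s)\,\mathrm dZ^n_s,\\[2mm] \displaystyle\mu^n_t=\frac1n\sum_{i=1}^n\delta_{X^{i,n}_t},\end{cases}\tag{1}
$$

with idiosyncratic noises $B^{i,n}$ and common noise $Z^n$. Putting $n=\infty$ in Itô's formula for $\mu^n$ leads to a measure-valued martingale problem. The *stability* question is whether the cluster points of the laws of $\mu^n$ solve it.

Crowell [6, Thm. 1.6] proved stability for bounded drifts that are narrowly continuous at absolutely continuous measures, locally uniformly in $x$. In that theorem $\sigma$ is elliptic, $\sigma$ and $\bar\sigma$ are Hölder continuous in $(x,\mu)$, and $\bar\sigma$ is also Hölder continuous in $t$. The Hölder conditions drive the key ingredient, the *emergence of regularity* from [5]: cluster points have densities although every $\mu^n_t$ is atomic.

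Our main result, Theorem 1.4, *requires no regularity in $(t,x)$ of any of the three coefficients*. It also weakens the remaining hypotheses.

- Continuity in $\mu$ is needed only at densities in $\mathbb L^{1+1/d}$, only for $\mu$-almost every $x$, and only for a topology at least as fine as setwise convergence. All three coefficients may therefore depend nonlinearly on measurable interaction kernels.
- The drift may be unbounded. For instance, it may contain a kernel in $\mathbb L^d(\mathbb R^d)$.
- The initial law is general, and the weak solutions of (1), which need not be unique, may be chosen freely.

Theorem 1.5 provides the emergence of regularity in this generality. Theorem 1.6 shows that the threshold is exact: *continuity at all $\mathbb L^p$-densities guarantees stability if and only if $p\le 1+1/d$.*

### Organization

Section 1 states the results and outlines the proofs. Section 2 contains the regularity estimates, and Section 3 identifies the limit. Section 4 gives examples and proves optimality. Section 5 discusses related work.

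### Notation

- $\mathbf M_1^+$ is the set of Borel probability measures on $\mathbb R^d$ with the narrow topology, $\mu[f]:=\int f\,\mathrm d\mu$, and $\mathcal S$ is the Schwartz space.
- $p_*:=1+1/d$. For $1<p<\infty$, $\|\mu\|_p$ is the $\mathbb L^p$-norm of the density of $\mu$, and $+\infty$ if there is none. By duality, $\|\cdot\|_p$ is narrowly lower semicontinuous.
- $\mathcal D_\ell$ is the partition of $\mathbb R^d$ into the cubes $\ell(z+[0,1)^d)$, $z\in\mathbb Z^d$.
- For a function $f(t,x)$, $\|f\|_{\alpha,\beta}$ is the mixed norm with exponent $\alpha$ in $x$ and $\beta$ in $t$, where the norm with the larger exponent is taken first.
- The letter $c$ denotes positive finite constants that may change from line to line.

# 1 SETUP AND MAIN RESULTS

## 1.1 Probabilistic setup for the particle systems

Fix $T<\infty$ and $d,m\in\mathbb N$. The coefficients $b,\sigma,\bar\sigma$ are Borel functions on $[0,T]\times\mathbb R^d\times\mathbf M_1^+$ with values in $\mathbb R^d$, $\mathbb R^{d\times d}$ and $\mathbb R^{d\times m}$.

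**Assumption 1.1** | There are constants $\kappa,C_0>0$ such that $|\sigma|+|\bar\sigma|\le C_0$, $\sigma\sigma^\top\ge\kappa I$ and

$$|b_t(x,\nu)|\le C_0+h(t,x)+\int h(t,x-y)\,\nu(\mathrm dy).$$

Here $h:[0,T]\times\mathbb R^d\to[0,\infty)$ is Borel, $h(t,0)=0$, and $\|h\|_{\alpha,\beta}<\infty$ for some $\alpha\in[d,\infty)$ and $\beta\in(1,\infty]$ with $d/\alpha+1/\beta=1$.

Bounded drifts correspond to $h=0$. Other admissible choices are $h\in\mathbb L^{d+1}([0,T]\times\mathbb R^d)$ and time-independent $h\in\mathbb L^d(\mathbb R^d)$.

A weak solution of (1) is adapted to a filtration $(\mathcal G^n_t)$ for which $B^{1,n},\dots,B^{n,n},Z^n$ are independent Brownian motions, and its drift is a.s. integrable in time. Weak solutions exist from every deterministic starting point; see Lemma 3.5.

For each $n$, we fix *any* weak solution. Relabeling by an independent uniform permutation at time $0$ does not change $\mu^n$. We therefore assume that the pairs $(X^{i,n},B^{i,n})$ are exchangeable jointly with $Z^n$.

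**Assumption 1.2** | We have $\mu^n_0\to\nu_0$ in probability for some $\nu_0\in\mathbf M_1^+$. Moreover, $r\ge0$ is a number such that $\sup_n\mathbf E\,\mu^n_0[(|x|^r-L)^+]\to0$ as $L\to\infty$.

For $r=0$, the second condition is void.

## 1.2 Probabilistic setup for the measure flow

Let $\Omega:=\mathbf C([0,T];\mathbf M_1^+)$, with coordinate process $\Lambda$ and right-continuous canonical filtration $\mathbb F$. Let $\mathbf P^n$ be the law of $\mu^n$. For $\phi,\psi\in\mathcal S$, put

$$
\begin{aligned}
\mathscr L_t(\nu)\phi&:=b_t(\cdot,\nu)\cdot\nabla\phi+\tfrac12(\sigma_t\sigma_t^\top+\bar\sigma_t\bar\sigma_t^\top)(\cdot,\nu):\nabla^2\phi, &\mathscr A_t(\nu)[\phi]&:=\nu[\mathscr L_t(\nu)\phi],\\
\mathscr R_t(\nu)\phi&:=\bar\sigma_t^\top(\cdot,\nu)\nabla\phi, &\mathscr Q_t(\nu)[\phi,\psi]&:=\nu[\mathscr R_t(\nu)\phi]\cdot\nu[\mathscr R_t(\nu)\psi].
\end{aligned}
$$

A law on $\Omega$ *solves* $\mathrm{MP}(\nu_0,\mathscr A,\mathscr Q)$ if a.s. $\Lambda_0=\nu_0$ and $\int_0^T\Lambda_t[|b_t(\cdot,\Lambda_t)|]\,\mathrm dt<\infty$, and if the processes

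$$M_t[\phi]:=\Lambda_t[\phi]-\nu_0[\phi]-\int_0^t\mathscr A_s(\Lambda_s)[\phi]\,\mathrm ds$$

are square-integrable $\mathbb F$-martingales with $\langle M[\phi],M[\psi]\rangle=\int\mathscr Q_s(\Lambda_s)[\phi,\psi]\,\mathrm ds$.

The space $\Omega$ embeds continuously into the space $\mathbf C([0,T];\mathcal S')$ used in [6]. Since we prove tightness in $\Omega$, the cluster points are the same in both spaces.

## 1.3 Main results

For a Borel function $w:\mathbb R^d\to[0,\infty)$, let $\tau_w$ be the coarsest topology on $\mathbf M_1^+$ for which the following maps are continuous:

$$\nu\mapsto\nu[w]\in[0,\infty],\qquad \nu\mapsto\nu^{\otimes k}[f]\quad\text{for } k\ge1\text{ and bounded Borel } f\text{ on }(\mathbb R^d)^k.$$

It is at least as fine as setwise convergence, so every narrowly continuous function is $\tau_w$-continuous. We use the weights

$$w_{t,x}(y):=|y|^r+h(t,x-y).$$

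**Assumption 1.3** | There is a Borel set $D\subseteq[0,T]\times\mathbb R^d\times\mathbf M_1^+$ such that, for almost every $t$, the following hold for all $\mu$ with $\|\mu\|_{p_*}<\infty$:

1) $\mu(\{x:(t,x,\mu)\in D\})=0$.

2) If $(t,x,\mu)\notin D$ and $\mu[w_{t,x}]<\infty$, then $b_t(x,\cdot)$, $\sigma_t(x,\cdot)$ and $\bar\sigma_t(x,\cdot)$ are $\tau_{w_{t,x}}$-continuous at $\mu$.

**Theorem 1.4** | *Impose Assumptions 1.1–1.3.*

1) *The sequence $(\mathbf P^n)$ is tight, and each of its cluster points $\mathbf P^\infty$ solves $\mathrm{MP}(\nu_0,\mathscr A,\mathscr Q)$.*

2) *Along a subsequence, $(\mu^n,Z^n,(X^{i,n},B^{i,n})_{i})$ converges in law to a process $(\Lambda,Z,(X^i,B^i)_{i\in\mathbb N})$ in which $\Lambda$ has law $\mathbf P^\infty$. In the filtration of this process, $Z,B^1,B^2,\dots$ are independent Brownian motions, and*

$$\mathrm dX^i_t=b_t(X^i_t,\Lambda_t)\,\mathrm dt+\sigma_t(X^i_t,\Lambda_t)\,\mathrm dB^i_t+\bar\sigma_t(X^i_t,\Lambda_t)\,\mathrm dZ_t,\tag{1.1}$$

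$$\mathrm d\Lambda_t[\phi]=\mathscr A_t(\Lambda_t)[\phi]\,\mathrm dt+\Lambda_t[\mathscr R_t(\Lambda_t)\phi]\cdot\mathrm dZ_t\qquad\text{for }\phi\in\mathcal S.\tag{1.2}$$

*For each $t$, conditionally on $(\Lambda,Z)$, the variables $X^1_t,X^2_t,\dots$ are independent with law $\Lambda_t$.*

Every $\nu_0$ with finite $r$-th moment is a limit of deterministic empirical measures satisfying Assumption 1.2. Hence the martingale problem and the conditional McKean–Vlasov equation (1.1) have solutions for every such $\nu_0$.

The next result needs no continuity of the coefficients in any variable.

**Theorem 1.5** | *Under Assumptions 1.1 and 1.2, $(\mathbf P^n)$ is tight, and each cluster point satisfies*

$$\mathbf E^{\mathbf P^\infty}\Big[\int_0^T\|\Lambda_t\|_{p_*}^{p_*}\,\mathrm dt\Big]\le c,$$

*where $c$ depends only on $d$, $T$ and the data in Assumption 1.1.*

Neither theorem survives if $p_*$ is increased.

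**Theorem 1.6** | *Let $p_*<p<\infty$, $\bar\sigma=0$ and $X_0^{i,n}=0$. There is a bounded, uniformly elliptic Borel coefficient $\sigma=\sigma_t(x)$ with the following properties.*

1) *For $b=0$, there are solutions of (1) such that $\mu^n$ converges to a deterministic flow $\rho$ with $\|\rho_t\|_p=\infty$ for almost every $t$.*

2) *There is a bounded Borel drift $b$ such that each $b_t(x,\cdot)$ is narrowly continuous at every $\mu$ with $\|\mu\|_p<\infty$, the same processes solve (1) with drift $b$, and their limit does not solve $\mathrm{MP}(\delta_0,\mathscr A,\mathscr Q)$.*

## 1.4 Strategy of proof

**Regularity.** Krylov's estimate for a single particle controls the mean of $\Lambda_t$. This is not enough, because a singular random measure can have a smooth mean. We work instead with the whole configuration, through the value $F$ of an optimal assignment of the particles to a fixed grid.

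The function $F$ is convex, so the common noise contributes to Itô's formula with a favorable sign and can be discarded. It is also $O(1/n)$-Lipschitz in each particle, so the time integral of $\Delta F$ is bounded uniformly in $n$. Finally, $\Delta F$ is large where particles cluster, because nearby particles can profitably exchange their grid points. These three facts give Theorem 1.5.

**Stability.** Krylov's estimate for finitely many particles gives weak $\mathbb L^1$-convergence of the correlation functions. Convex combinations of them converge strongly, and hence for almost every position $(t,x)$ of a tagged particle. Once that position is frozen, only the dependence on the measure remains. We handle it with a portmanteau lemma for $\tau_w$.

# 2 REGULARITY ESTIMATES

## 2.1 An estimate uniform in the number of particles

The estimate does not use the form of (1).

**Proposition 2.1** | *Let $X=X_0+V+M$ be a continuous semimartingale in $(\mathbb R^d)^n$ with empirical measure $\mu_t$. Suppose that $V_0=M_0=0$, that $V$ has finite variation, and that $M$ is a square-integrable martingale with $\mathrm d\langle M\rangle_t=a_t\,\mathrm dt$ and $a_t\ge\kappa I_{nd}$. Put*

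$$\Gamma(X):=\frac1n\sum_{i=1}^n\mathbf E\Big[|M^i_T|+\int_0^T|\mathrm dV^i_t|\Big].$$

*Then for every $\ell>0$,*

$$\mathbf E\int_0^T\frac1\ell\sum_{Q\in\mathcal D_\ell:\ \mu_t(Q)\ge2/n}\mu_t(Q)^{p_*}\,\mathrm dt\le\frac{c(d)}\kappa\,\Gamma(X).\tag{2.1}$$

Fix distinct points $y_1,\dots,y_n$ in $n^{-1/d}\mathbb Z^d\cap[0,1)^d$, a set with at least $n$ elements. For $x\in(\mathbb R^d)^n$, define

$$F(x):=\max_\pi\frac1n\sum_{i=1}^n x_i\cdot y_{\pi(i)},$$

where $\pi$ runs over all permutations. Then $F$ is convex, and

$$|F(x)-F(x')|\le\frac{\sqrt d}n\sum_{i=1}^n|x_i-x_i'|.\tag{2.2}$$

Write $P_sF(x):=\mathbf E[F(x+\sqrt s\,G)]$, where $G$ is standard Gaussian in $(\mathbb R^d)^n$.

**Lemma 2.2** | *Let $N_Q:=\#\{i:x_i\in Q\}$. Then*

$$P_{\ell^2}F(x)-F(x)\ge c(d)\,\ell\sum_{Q\in\mathcal D_\ell:\ N_Q\ge2}(N_Q/n)^{p_*}.$$

***Proof*** Relabel the $y_i$ so that the identity is optimal at $x$. Consider a family of disjoint pairs $\{i,j\}$ such that $x_i$ and $x_j$ lie in a common cube. At $x':=x+\ell G$, exchange $y_i$ and $y_j$ in those pairs where this increases the sum. This gives

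$$nF(x')\ge\sum_i x_i'\cdot y_i+\sum_{\{i,j\}}\big((x_i'-x_j')\cdot(y_j-y_i)\big)^+.$$

The first sum has mean $nF(x)$. The variable $(x_i'-x_j')\cdot(y_j-y_i)$ is Gaussian, with mean at least $-\sqrt d\,\ell|y_i-y_j|$ and standard deviation $\sqrt2\,\ell|y_i-y_j|$. Therefore

$$P_{\ell^2}F(x)-F(x)\ge\frac{c(d)\,\ell}n\sum_{\{i,j\}}|y_i-y_j|.\tag{2.3}$$

It remains to choose the pairs. Among $N\ge2$ distinct points of $\mathbb Z^d$, each has at least half of the others at distance greater than $R:=N^{1/d}/6$. This is clear if $R<1$. Otherwise, the closed ball of radius $R$ around the point contains at most $(3R)^d\le N/2$ lattice points, including its center.

It follows that a uniformly chosen pair of indices from a cube $Q$ with $N_Q\ge2$ has mean distance $|y_i-y_j|$ at least $(N_Q/n)^{1/d}/12$. Choose $\lfloor N_Q/2\rfloor\ge N_Q/3$ disjoint pairs in $Q$ uniformly at random. For some outcome, their distances sum to at least $N_Q(N_Q/n)^{1/d}/36$. Insert these pairs, for all $Q$, into (2.3). □

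***Proof of Proposition 2.1*** We may assume that $\Gamma(X)<\infty$. Put $F_\ell:=\ell^{-2}\int_0^{\ell^2}P_sF\,\mathrm ds$. Since $F$ is Lipschitz, $\|\nabla^2P_sF\|_\infty=O(s^{-1/2})$, so $F_\ell$ is of class $\mathbf C^2$. It is convex, it satisfies (2.2), and the heat equation gives

$$\tfrac12\Delta F_\ell=\ell^{-2}(P_{\ell^2}F-F).$$

Convexity and $a_t\ge\kappa I$ imply $a_t:\nabla^2F_\ell\ge\kappa\Delta F_\ell$. Itô's formula and (2.2) now yield

$$\frac\kappa{\ell^2}\,\mathbf E\int_0^T(P_{\ell^2}F-F)(X_t)\,\mathrm dt\le\mathbf E\Big[F_\ell(X_T)-F_\ell(X_0)-\int_0^T\nabla F_\ell(X_t)\cdot\mathrm dV_t\Big]\le2\sqrt d\,\Gamma(X).$$

Lemma 2.2 completes the proof. □

**Corollary 2.3** | *For each $n$, let $X^n$ be as in Proposition 2.1, with the same $\kappa$ and with $\Gamma(X^n)\le\Gamma$. If the empirical measure flows $\mu^n$ converge in law to $\Lambda$ along a subsequence, then*

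$$\mathbf E\int_0^T\|\Lambda_t\|_{p_*}^{p_*}\,\mathrm dt\le c(d)\,\Gamma/\kappa.$$

***Proof*** Let $\ell:=n^{-1/(2d)}$. Obtain $\tilde\mu^n_t$ by spreading the mass $\mu^n_t(Q)$ uniformly over $Q$, for each $Q\in\mathcal D_\ell$. Then

$$\|\tilde\mu^n_t\|_{p_*}^{p_*}=\ell^{-1}\sum_Q\mu^n_t(Q)^{p_*}.$$

Cubes containing a single particle contribute at most $\ell^{-1}n^{-1/d}$, which tends to $0$. The other cubes are controlled by (2.1). No mass has moved by more than $\sqrt d\,\ell$, so $\tilde\mu^n_t\to\Lambda_t$ in law for each $t$. Lower semicontinuity and Fatou's lemma give the claim. □

## 2.2 A priori bounds for the particle systems

We need Krylov's estimate with an explicit dependence on the drift.

**Lemma 2.4** | *Let $Y=Y_0+\int\mathsf b_t\,\mathrm dt+M$ be an Itô process in $\mathbb R^k$ with $\kappa I\le\mathrm d\langle M\rangle_t/\mathrm dt\le C_1I$, and let $\tau\le T$ be a stopping time. If $k/\alpha+1/\beta=1$ and $\alpha<\infty$, then for Borel $f\ge0$,*

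$$\mathbf E\int_0^\tau f(t,Y_t)\,\mathrm dt\le c(k,\alpha,\kappa,C_1,T)\,(1+B)\,\|f\|_{\alpha,\beta},\qquad B:=\mathbf E\int_0^\tau|\mathsf b_t|\,\mathrm dt.$$

***Proof*** For $k\ge2$, this is Krylov [17, Thm. 4.3], which gives the bound with the factor $(1+B^2)^{k/(2\alpha)}\le1+B$.

For $k=1$, assume $B<\infty$. Continuing $Y$ after $\tau$ as $\sqrt\kappa$ times a Brownian motion, we may take $\tau=T$. By Corollary 2.3 for independent copies of $Y$, the marginal laws have a density $g(t,x)$ with $\iint g^2\le c(1+B)$. The Tanaka and occupation formulas give $\int g(t,x)\,\mathrm dt\le c(1+B)$ for almost every $x$.

Here $\alpha$ and $\beta$ are conjugate. If $\alpha\ge\beta$, then $\|g(t,\cdot)\|_\beta\le\|g(t,\cdot)\|_2^{2/\alpha}$. If $\alpha\le\beta$, then $\|g(\cdot,x)\|_\alpha\le\|g(\cdot,x)\|_1^{1-2/\beta}\|g(\cdot,x)\|_2^{2/\beta}$. In both cases Hölder's inequality gives the claim. □

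We now drop the index $n$ from the particles. Let $b^i_t:=b_t(X^i_t,\mu^n_t)$, and define $\sigma^i,\bar\sigma^i$ likewise. Assumption 1.1 gives

$$|b^i_t|\le H^i_t:=C_0+h(t,X^i_t)+\frac1n\sum_{j\ne i}h(t,X^i_t-X^j_t).$$

**Lemma 2.5** | *Under Assumption 1.1, the following hold uniformly in $n$, in $i\neq j$, and in the choice of weak solution.*

1) *The variables $\int_0^TH^i_t\,\mathrm dt$ and $\sup_t|X^i_t-X^i_0|$ have bounded moments of every order.*

2) *For Borel $f\ge0$, we have $\mathbf E\int_0^T\big(f(t,X^i_t)+f(t,X^i_t-X^j_t)\big)\,\mathrm dt\le c\|f\|_{\alpha,\beta}$.*

3) *We have $\mathbf E\int_0^T(H^i_t-L)^+\,\mathrm dt\to0$ as $L\to\infty$, and the laws of $X^i-X^i_0$ are tight.*

4) *For fixed $k\le n$, the measure $\mathrm dt\,\mathrm{Law}(X^1_t,\dots,X^k_t)$ has a density that is bounded in $\mathbb L^{1+1/(kd)}$.*

***Proof*** The diffusion matrix of $(X^1,\dots,X^k)$ is at least $\kappa I$. That of $X^i-X^j$ is

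$$\sigma^i\sigma^{i\top}+\sigma^j\sigma^{j\top}+(\bar\sigma^i-\bar\sigma^j)(\bar\sigma^i-\bar\sigma^j)^\top\ge2\kappa I.$$

So Lemma 2.4 applies to these processes. Put $h_L:=(h-L)^+$. Dominated convergence gives $\|h_L\|_{\alpha,\beta}\to0$ as $L\to\infty$, and

$$H^i_t\le C_0+2L+h_L(t,X^i_t)+\frac1n\sum_{j\ne i}h_L(t,X^i_t-X^j_t).\tag{2.4}$$

Fix $s<T$, and let $\mathbf E_A$ denote expectation conditional on an event $A\in\mathcal G^n_s$ of positive probability. Let $\tau$ be the minimum of $T$ and the first time at which $\sum_i\int_s^\cdot|b^i_t|\,\mathrm dt$ reaches a level $R$. Then $\Theta:=\max_i\mathbf E_A\int_s^\tau|b^i_t|\,\mathrm dt$ is finite. By (2.4) and Lemma 2.4,

$$\Theta\le\max_i\mathbf E_A\int_s^\tau H^i_t\,\mathrm dt\le(C_0+2L)T+c\,\|h_L\|_{\alpha,\beta}(1+\Theta).$$

Choose $L$ with $c\|h_L\|_{\alpha,\beta}\le1/2$, and let $R\to\infty$. We obtain $\mathbf E[\int_s^TH^i_t\,\mathrm dt\mid\mathcal G^n_s]\le c$ for all $s$.

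Expanding the $k$-th power and conditioning successively gives $\mathbf E(\int_0^TH^i_t\,\mathrm dt)^k\le k!\,c^k$. Together with the Burkholder–Davis–Gundy inequality, this proves 1). Parts 2) and 4) now follow from Lemma 2.4, using duality for 4).

The limit in 3) follows from (2.4) and 2). On any interval of length $\delta$, the drift moves $X^i$ by at most $L\delta+\int_0^T(H^i_t-L)^+\,\mathrm dt$. The martingale parts are tight by Kolmogorov's criterion. This proves the tightness in 3). □

***Proof of Theorem 1.5*** By Assumption 1.2 and Lemma 2.5, the laws of $X^{1,n}$ are tight. By exchangeability, they are the mean measures of the path-space empirical measures $\frac1n\sum_i\delta_{X^{i,n}}$, whose laws are therefore tight [22, Prop. I.2.2]. The map from a law on path space to its flow of marginals is continuous, so $(\mathbf P^n)$ is tight.

The diffusion matrix of the whole system is at least $\kappa I_{nd}$, and Lemma 2.5 bounds $\Gamma(X^n)$. Now apply Corollary 2.3. □

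# 3 FORMALLY LIMITING MARTINGALE PROBLEM

In Sections 3.1 and 3.2, we impose Assumptions 1.1–1.3 and work along a subsequence with $\mathbf P^n\to\mathbf P^\infty$.

## 3.1 Convergence for discontinuous functions

We begin with a portmanteau lemma. For a finite measure $R$ on $\mathbf M_1^+$, let $R^{(k)}:=\int\nu^{\otimes k}R(\mathrm d\nu)$.

**Lemma 3.1** | *Let $w:\mathbb R^d\to[0,\infty)$ be Borel, and let $R_j,R$ be finite Borel measures on $\mathbf M_1^+$. Assume that $R$-almost every $\mu$ is absolutely continuous and that $R^{(1)}[w]<\infty$. Assume also that, in total variation, $wR_j^{(1)}\to wR^{(1)}$ and $R_j^{(k)}\to R^{(k)}$ for all $k\ge1$. If $g\ge0$ is bounded, Borel and $\tau_w$-continuous at $R$-almost every point, then $\liminf_jR_j[g]\ge R[g]$.*

***Proof*** Let $\mathcal U$ be the class of functions

$$V(\nu)=\Psi\big(\nu^{\otimes k_1}[f_1],\dots,\nu^{\otimes k_l}[f_l],e^{-\nu[w]}\big),$$

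where $\Psi$ is bounded and Lipschitz and the $f_i$ are bounded and Borel. This class is stable under finite maxima.

We claim that $R_j[V]\to R[V]$ for $V\in\mathcal U$. Let $V_L$ be obtained from $V$ by replacing $w$ with $w\wedge L$. Products of functionals $\nu^{\otimes k}[f]$ are again of this form. By the Weierstrass theorem, $V_L$ is therefore a uniform limit of such functionals, and $R_j[V_L]\to R[V_L]$. Moreover,

$$|V-V_L|(\nu)\le\mathrm{Lip}(\Psi)\,\nu[(w-L)^+],\qquad R_j^{(1)}[(w-L)^+]\to R^{(1)}[(w-L)^+].$$

The last quantity vanishes as $L\to\infty$, which proves the claim.

Let $\mathcal U_g:=\{V\in\mathcal U:0\le V\le g\}$. Suppose that $g$ is $\tau_w$-continuous at $\mu$, and let $\varepsilon>0$. Then there are $\delta>0$ and a finite vector $\Phi$ of the functionals inside $\Psi$ such that $g>g(\mu)-\varepsilon$ on $\{|\Phi-\Phi(\mu)|<\delta\}$. The function

$$(g(\mu)-\varepsilon)^+\big(1-|\Phi-\Phi(\mu)|/\delta\big)^+$$

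belongs to $\mathcal U_g$. Hence $g(\mu)=\sup_{V\in\mathcal U_g}V(\mu)$.

The measure $R$ is carried by the absolutely continuous $\mu$ with $\mu[w]<\infty$. They form a separable metric space for the norm of $\mathbb L^1((1+w)\mathrm dx)$, and every $V\in\mathcal U$ is continuous on it. By the Lindelöf property, the supremum of $\mathcal U_g$ on this space is that of a countable subfamily. Taking maxima, we find $V_i\in\mathcal U_g$ increasing to $g$ $R$-almost everywhere. Thus $\liminf_jR_j[g]\ge\sup_iR[V_i]=R[g]$. □

Write $z=(t,x)\in\mathbb S:=[0,T]\times\mathbb R^d$. Define measures on $\mathbb S\times\mathbf M_1^+$ by

$$\mathbf m_n[g]:=\mathbf E\int_0^T\mu^n_t[g_t(\cdot,\mu^n_t)]\,\mathrm dt,\qquad\mathbf m[g]:=\mathbf E^{\mathbf P^\infty}\int_0^T\Lambda_t[g_t(\cdot,\Lambda_t)]\,\mathrm dt.$$

Call a Borel function $g$ *admissible* if $g(z,\cdot)$ is $\tau_{w_z}$-continuous at $\mu$ for all $(z,\mu)$ outside an $\mathbf m$-null Borel set. Continuous functions are admissible, and so are continuous functions of finitely many admissible ones.

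**Proposition 3.2** | *The coefficients $b,\sigma,\bar\sigma$ are admissible. For every bounded admissible $g$, we have $\mathbf m_n[g]\to\mathbf m[g]$.*

***Proof***

***Step 1*** For $k\ge1$, define a measure on $\mathbb S\times(\mathbb R^d)^k$ by

$$\mathbf m_n^k(\mathrm dz,\mathrm dy):=\int\mathbf m_n(\mathrm dz,\mathrm d\nu)\,\nu^{\otimes k}(\mathrm dy)=\mathrm dt\;\mathbf E\big[(\mu^n_t)^{\otimes(k+1)}\big](\mathrm dx,\mathrm dy).$$

Define $\mathbf m^k$ from $\mathbf m$ in the same way. Then $\mathbf m^k_n\to\mathbf m^k$ narrowly.

Let $\varrho^k_n$ be the density of $\mathrm dt\,\mathrm{Law}(X^1_t,\dots,X^{k+1}_t)$. By exchangeability, it differs from $\mathbf m^k_n$ by $O(1/n)$ in total variation. By part 4) of Lemma 2.5, the tight sequence $(\varrho^k_n)_n$ is uniformly integrable. Hence $\mathbf m^k$ has a density $\varrho^k$, and $\varrho^k_n\to\varrho^k$ weakly in $\mathbb L^1$.

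Put $w(z,y):=w_z(y)$. By part 2) of Lemma 2.5,

$$\int(w-2L)^+\varrho^1_n\le\mathbf E\int_0^T(|X^2_t|^r-L)^+\,\mathrm dt+c\|h_L\|_{\alpha,\beta}.$$

The right-hand side tends to $0$ uniformly in $n$ as $L\to\infty$, by Assumption 1.2 and part 1) of Lemma 2.5. It follows that $w\varrho^1\in\mathbb L^1$ and that $w\varrho^1_n\to w\varrho^1$ weakly in $\mathbb L^1$. Since $h(t,0)=0$, the measure $w\,\mathbf m^1_n$ also differs from $w\varrho^1_n$ by $O(1/n)$ in total variation.

In particular, $\mu[w_z]<\infty$ for $\mathbf m$-almost every $(z,\mu)$. Theorem 1.5 gives $\|\mu\|_{p_*}<\infty$ $\mathbf m$-almost everywhere. Assumption 1.3 then shows that $\mathbf m(D)=0$ and that the coefficients are admissible.

***Step 2*** Let $g\ge0$ be bounded and admissible. Pass to a subsequence along which $\mathbf m_n[g]$ converges to its lower limit. Apply Mazur's lemma in finite products of $\mathbb L^1$-spaces. For each $j$, it gives a convex combination $\tilde{\mathbf m}_j$ of the $\mathbf m_n$ with $n\ge j$ such that

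$$\|w\,\tilde{\mathbf m}^1_j-w\,\mathbf m^1\|_{\mathrm{TV}}+\sum_{k=1}^j\|\tilde{\mathbf m}^k_j-\mathbf m^k\|_{\mathrm{TV}}\le2^{-j}.\tag{3.1}$$

All these measures have absolutely continuous $\mathbb S$-marginals. We may thus write $\tilde{\mathbf m}_j=\mathrm dz\,R^z_j(\mathrm d\nu)$ and $\mathbf m=\mathrm dz\,R^z(\mathrm d\nu)$ with finite kernels.

Each norm in (3.1) is the $\mathrm dz$-integral of the corresponding norm for the kernels, and the bounds are summable in $j$. Consequently, for almost every $z$, the objects $R^z_j$, $R^z$, $w_z$ and $g(z,\cdot)$ satisfy the hypotheses of Lemma 3.1. That lemma and Fatou's lemma give

$$\lim_n\mathbf m_n[g]=\lim_j\tilde{\mathbf m}_j[g]\ge\int_{\mathbb S}R^z[g(z,\cdot)]\,\mathrm dz=\mathbf m[g].$$

Applying the same argument to $\|g\|_\infty-g$ gives the reverse inequality for the upper limit, since all the measures have mass $T$. Adding a constant removes the restriction $g\ge0$. □

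**Corollary 3.3** | *Let $g$ be bounded and admissible and $q=2$, or let $g=b$ and $q=1$. For every $\varepsilon>0$, there is a bounded continuous $g'$ with*

$$\mathbf m[|g-g'|^q]+\limsup_n\mathbf m_n[|g-g'|^q]\le\varepsilon.$$

***Proof*** In the first case, choose $g'$ by density in $\mathbb L^2(\mathbf m)$ and apply Proposition 3.2 to $|g-g'|^2$.

In the second case, let $b^L$ be the projection of $b$ onto the ball of radius $L$. It is bounded and admissible, and $|b-b^L|=(|b|-L)^+$. By part 3) of Lemma 2.5, $\sup_n\mathbf m_n[(|b|-L)^+]\to0$ as $L\to\infty$. The same bound holds for $\mathbf m$, by Proposition 3.2 for $(|b|-L)^+\wedge L'$ and monotone convergence. Now apply the first case to $b^L$. □

## 3.2 Proof of Theorem 1.4

We use the following standard fact.

**Lemma 3.4** | *For $n\in\mathbb N\cup\{\infty\}$, let $Y^n$ be a continuous adapted process in a Polish space, and let $W^n$ be a Brownian motion in the same filtration. Assume that $(Y^n,W^n)\to(Y^\infty,W^\infty)$ in law. Call a Borel function $f$ $q$-approximable if, for every $\varepsilon>0$, some bounded continuous $f'$ satisfies*

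$$\mathbf E\int_0^T|f-f'|^q(t,Y^n_t)\,\mathrm dt\le\varepsilon\qquad\text{for }n=\infty\text{ and all large }n.$$

*If $f$ is $1$-approximable and $g$ is $2$-approximable, then $\big(Y^n,W^n,\int f(t,Y^n_t)\,\mathrm dt,\int g(t,Y^n_t)\,\mathrm dW^n_t\big)$ converges in law to the corresponding process for $n=\infty$.*

***Proof*** For bounded continuous $f$ and $g$, this follows from Kurtz and Protter [18, Thm. 2.2]. The general case follows by Doob's inequality and [3, Thm. 3.2]. □

***Proof of Theorem 1.4***

***Step 1*** Let $Y^n:=(\mu^n,Z^n,(X^{i,n},B^{i,n})_{i\in\mathbb N})$, with zero entries for $i>n$. Each component is tight by Section 2.2. Along a further subsequence, $Y^n$ thus converges in law to some $Y=(\Lambda,Z,(X^i,B^i)_i)$, and $\Lambda_0=\nu_0$. Independence of the Brownian increments from the past of $Y^n$ passes to the limit. So $Z,B^1,B^2,\dots$ are independent Brownian motions in the right-continuous filtration of $Y$.

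For bounded continuous $G,f_1,\dots,f_k$, exchangeability gives

$$\mathbf E\Big[G(\mu^n,Z^n)\prod_{i\le k}f_i(X^{i,n}_t)\Big]=\mathbf E\Big[G(\mu^n,Z^n)\prod_{i\le k}\mu^n_t[f_i]\Big]+O(1/n).$$

Letting $n\to\infty$ proves the statement about conditional laws.

***Step 2*** For Borel $g\ge0$, we now have

$$\mathbf E\int_0^Tg_t(X^{i,n}_t,\mu^n_t)\,\mathrm dt=\mathbf m_n[g],\qquad\mathbf E\int_0^Tg_t(X^i_t,\Lambda_t)\,\mathrm dt=\mathbf m[g].$$

By Corollary 3.3, the drift of the $i$-th particle is $1$-approximable, and its diffusion coefficients are $2$-approximable. Lemma 3.4 lets us pass to the limit in (1), which gives (1.1).

***Step 3*** Averaging Itô's formula over the particles gives

$$\mu^n_t[\phi]=\mu^n_0[\phi]+\int_0^t\mathscr A_s(\mu^n_s)[\phi]\,\mathrm ds+\int_0^t\mu^n_s[\mathscr R_s(\mu^n_s)\phi]\cdot\mathrm dZ^n_s+N^n_t.$$

The martingale $N^n$ collects the idiosyncratic noises, and $\mathbf E\sup_t|N^n_t|^2\le c/n$.

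If $g'$ is bounded and continuous, then so is $(t,\nu)\mapsto\nu[g'_t(\cdot,\nu)]$. By Corollary 3.3 and Jensen's inequality, $\mathscr A_t(\nu)[\phi]$ is therefore $1$-approximable, and $\nu[\mathscr R_t(\nu)\phi]$ is $2$-approximable. Lemma 3.4 gives (1.2). Corollary 3.3 also gives $\mathbf m[|b|]<\infty$.

By (1.2), $M[\phi]$ is a stochastic integral of a bounded process. Thus $M[\phi]$ and

$$M[\phi]M[\psi]-\int\mathscr Q_s(\Lambda_s)[\phi,\psi]\,\mathrm ds$$

are martingales in the filtration of $Y$. Both are adapted to the filtration of $\Lambda$, so they are martingales in that filtration as well. Hence $\mathbf P^\infty$ solves $\mathrm{MP}(\nu_0,\mathscr A,\mathscr Q)$. □

## 3.3 Existence of the particle systems

**Lemma 3.5** | *Under Assumption 1.1, the system (1) has a weak solution for every $n$ and every deterministic starting point.*

***Proof*** First let $b$ be bounded. The equation for $(X^n,Z^n)$ in $\mathbb R^{nd+m}$ has bounded Borel coefficients and a uniformly elliptic diffusion matrix. A process with these characteristics exists by Krylov [16, Thm. 2.6.1]. Put

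$$B^i:=\int(\sigma^i)^{-1}(\mathrm dX^i-b^i\,\mathrm dt-\bar\sigma^i\,\mathrm dZ^n).$$

By Lévy's theorem, $Z^n,B^1,\dots,B^n$ are independent Brownian motions.

In general, fix $n$ and take solutions for the truncated drifts $b^L$. Lemma 2.5 holds uniformly in $L$, so a subsequence converges in law together with its noises. By part 4) of that lemma with $k=n$, the occupation measures on $[0,T]\times(\mathbb R^d)^n$ converge setwise. Every bounded Borel function is therefore $2$-approximable.

By part 3) of Lemma 2.5, the untruncated drift is $1$-approximable, as in Corollary 3.3. The same part shows that the error from replacing $b^L$ by $b$ vanishes in $\mathbb L^1$. Lemma 3.4 shows that the limit solves (1). □

# 4 EXAMPLES AND OPTIMALITY

## 4.1 Examples

Suppose that $\mu[w]<\infty$ and that $f$ is Borel with $|f|\le c(1+w)$. Then $\nu\mapsto\nu[f]$ is $\tau_w$-continuous at $\mu$. To see this, truncate $f$ and note that $\nu[(w-L)^+]=\nu[w]-\nu[w\wedge L]$ is continuous at $\mu$.

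**The setting of [6].** Take $h=0$, $r=1$ and $D=\emptyset$. Convergence in $\tau_{|\cdot|}$ to a measure with finite first moment implies $\mathbb W_1$-convergence. So Assumptions 1.2 and 1.5 of [6] imply ours, and Theorem 1.4 contains [6, Thm. 1.6].

The coefficients in [6] are Lebesgue measurable in $(t,x)$. They become Borel after redefining them as constants on a null set of $(t,x)$, which neither the particles nor their limits charge.

**Measurable and singular kernels.** Assumption 1.3 holds if each coefficient has the form

$$\Psi\big(t,x,\nu,\ \nu[K(t,x,\cdot)],\ \nu^{\otimes k}[K'(t,x,\cdot)]\big).$$

Here $\Psi$ is Borel and jointly continuous in its last three arguments, $K'$ is bounded and Borel, and $K$ is Borel with $|K(t,x,y)|\le c(1+w_{t,x}(y))$. This covers the Hegselmann–Krause drift, for which stability is conjectured in [6, Sec. 5]. It also covers drift kernels bounded by $c(1+|x-y|^{-a})$ with $a<1$ and set to zero on the diagonal.

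**Rank-based models.** Let $d=1$, and let a coefficient equal $g(\nu((-\infty,x]))$. Assume that $g$ is bounded and Borel and that its set $\mathcal N$ of discontinuities is null. Assumption 1.3 holds with $D=\{(t,x,\mu):\mu((-\infty,x])\in\mathcal N\}$, because the rank is uniformly distributed under an atomless $\mu$.

## 4.2 Proof of Theorem 1.6

We construct a martingale whose law concentrates near a point along a Cantor set of times of dimension almost $1/2$. We then run small copies of it, out of phase, in many cubes. We use the following consequence of Hölder's inequality for disjoint sets $A_i$:

$$\|\mu\|_p^p\ge\sum_i|A_i|^{1-p}\mu(A_i)^p.\tag{4.1}$$

Since $d(p-1)>1$, we can fix $q>4$ with $2q^{d(p-1)/2-1}>1$. Fix $\gamma\in(0,1)$ with $q^{\gamma/2}>2$. Let $\lambda\ge1$ satisfy $(1-\gamma)\lambda^2\ge d-1$; it will be enlarged in Step 2. All processes below have the form $\mathrm dX=\Sigma\,\mathrm dW$ with $I\le\Sigma\Sigma^\top\le\lambda^2I$.

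***Step 1: Moves.*** In a *move of length $L$*, we use

$$\Sigma=I+(\lambda-1)XX^\top/|X|^2$$

until $X$ hits $0$, and $\Sigma=I$ for the rest of the time interval of length $L$. The move *succeeds* if $0$ is hit during its first half.

Before the hitting time, $R:=|X|$ satisfies $\mathrm dR=\lambda\,\mathrm d\tilde W+\frac{d-1}{2R}\,\mathrm dt$ for a real Brownian motion $\tilde W$. By the choice of $\lambda$, the stopped process $R^\gamma$ is a supermartingale. For a move started at $x$, it follows that

$$\mathbf E|X_L|^\gamma\le|x|^\gamma+(dL)^{\gamma/2},\qquad\mathbf P[\text{failure}]\le|x|^\gamma(\lambda L)^{-\gamma/2}+2/\lambda.\tag{4.2}$$

For the second bound, the probability that $R$ reaches $\sqrt{\lambda L}$ before $0$ is at most $|x|^\gamma(\lambda L)^{-\gamma/2}$. Since $R^2$ has drift at least $\lambda^2$, the mean exit time from $(0,\sqrt{\lambda L})$ is at most $L/\lambda$. Markov's inequality gives the term $2/\lambda$.

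***Step 2: Programs.*** Let the program $\Pi_0$ be one move of length $1$. Let $\Pi_k$ consist of a move of length $q^k$ followed by two copies of $\Pi_{k-1}$. Its duration is at most $2q^k$. By (4.2), running $\Pi_k$ increases $\mathbf E|X|^\gamma$ by at most

$$\sum_{j=0}^k2^{k-j}(dq^j)^{\gamma/2}\le C_1q^{k\gamma/2},$$

where $C_1$ does not depend on $k$ or $\lambda$.

Run $\Pi_N$ from a point with $|x|\le dq^{N/2}$. Each of its $2^N$ moves of length $1$ lies in nested copies of $\Pi_N,\dots,\Pi_0$. Call their opening moves $G_N,\dots,G_0$. Between $G_{k+1}$ and $G_k$, at most one copy of $\Pi_k$ is run.

Condition on the past at a successful hitting time in $G_{k+1}$. The mean of $|X|^\gamma$ at the start of $G_k$ is then at most

$$(dq^{k+1})^{\gamma/2}+C_1q^{k\gamma/2}\le C_2q^{k\gamma/2}.$$

Enlarging $C_2$, still independently of $\lambda$, this bound also holds at the start of $G_N$. By (4.2), each $G_k$ fails with conditional probability at most $\eta:=C_2\lambda^{-\gamma/2}+2/\lambda$. Fix $\lambda$ so large that $\eta<1$ and

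$$\zeta:=2(1-\eta)^pq^{d(p-1)/2-1}>1.$$

All of $G_N,\dots,G_0$ succeed with probability at least $(1-\eta)^{N+1}$. In that case, at each time in the second half of $G_0$, we have $|X|\le1$ with conditional probability at least $\mathbf P[|W_1|\le1]$.

Now rescale time by $q^{-N}$ and space by $\ell:=q^{-N/2}$, where $N\ge1$. We obtain a program of duration at most $2$ and a union $J\subseteq[0,2]$ of $2^N$ intervals with $|J|=\frac12(2/q)^N$. From any starting point with $|x|\le d$,

$$\mathbf P[|X_t|\le\ell]\ge\theta:=c(1-\eta)^N\quad\text{for }t\in J,\qquad |J|\,\theta^p\ell^{-d(p-1)}=c\,\zeta^N.\tag{4.3}$$

***Step 3: Large norms on a third of the time.*** Fix $A\ge1$. Divide $[0,T]$ into windows of length $6\delta^2$, with $\delta\le1$ to be chosen. We construct $X$, started at $0$, window by window. Our aim is

$$\|\mathrm{Law}(X_t)\|_p^p\ge cA\quad\text{on the middle third of every window},\tag{4.4}$$

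with $c$ independent of $A$. For $Q\in\mathcal D_\delta$, let $\pi_Q$ be the probability that $X$ is in $Q$ at the start of the current window.

Suppose first that $\sum_Q\pi_Q^p\ge A\delta^{d(p-1)}$. Run a Brownian motion in this window. At every time in the window, $Q$ has mass at least $c\pi_Q$. Hence (4.1) gives (4.4).

Suppose now that $\sum_Q\pi_Q^p<A\delta^{d(p-1)}$. Since $\mathbf E|X_t|^2\le d\lambda^2T$, a fixed ball carries mass at least $1/2$. It meets at most $C_3\delta^{-d}$ cubes. Thus the finite family

$$\mathcal H:=\{Q:\pi_Q\ge\delta^d/(4C_3)\}$$

carries mass at least $1/4$. Hölder's inequality gives $4^{-p}\le(\#\mathcal H)^{p-1}A\delta^{d(p-1)}$. So $\#\mathcal H\ge c_A\delta^{-d}$, where $c_A$ does not depend on $\delta$ or on the window.

Assign the delays $u_Q=4i/\#\mathcal H$, $i=1,\dots,\#\mathcal H$, to the cubes of $\mathcal H$, one to each. If $X$ starts the window in $Q\in\mathcal H$, it first runs as a Brownian motion for time $u_Q\delta^2$. It then runs the program from (4.3), scaled by $\delta$ and centered at the center $z_Q$ of $Q$. At all other times, and from all other cubes, it runs as a Brownian motion. With probability at least $c$, a particle from $Q$ ends its delay within distance $d\delta$ of $z_Q$.

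Consider the time $v\delta^2$ after the start of the window, where $v\in[2,4]$. Since $v-J\subseteq[0,4]$, at least $\#\mathcal H\,|J|/4-2^N$ cubes satisfy $v-u_Q\in J$. For fixed $N$ and small $\delta$, this number is at least $c_A\delta^{-d}|J|/8$.

For each such cube, the ball of radius $\ell\delta$ around $z_Q$ has mass at least $c\,\theta\delta^d$. These balls are disjoint, because $\ell<1/2$. By (4.1) and (4.3),

$$\|\mathrm{Law}(X_t)\|_p^p\ge c\,c_A\delta^{-d}|J|\,(\theta\delta^d)^p(\ell\delta)^{-d(p-1)}=c\,c_A\,\zeta^N.$$

Choose $N$ so that this exceeds $A$. Then (4.4) holds for every sufficiently small $\delta$ with $T/(6\delta^2)\in\mathbb N$.

***Step 4: Proof of 1).*** Step 3 gives processes $X^{(j)}$ such that $\|\mathrm{Law}(X^{(j)}_t)\|_p\ge j2^j$ for $t\in E_j$. Here $E_j$ is the union of the middle thirds of windows of length at most $1/j$.

At time $0$, choose the $j$-th process with probability $2^{-j}$. The marginals $\rho_t$ of this mixture satisfy $\|\rho_t\|_p\ge j$ on $E_j$. The set $\limsup_jE_j$ occupies at least a third of every subinterval of $[0,T]$. By Lebesgue's density theorem, it has full measure. So $\|\rho_t\|_p=\infty$ for almost every $t$.

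Gyöngy's theorem [12, Thm. 4.6] states that an Itô process with bounded, uniformly elliptic coefficients has the same one-dimensional marginals as a weak solution of a Markovian equation. The drift and diffusion matrix of that equation are the conditional means of the original ones, given the current position. We obtain a Borel $\sigma_t(x)$ with $I\le\sigma\sigma^\top\le\lambda^2I$ and a weak solution of $\mathrm dX=\sigma_t(X)\,\mathrm dB$, $X_0=0$, with marginals $\rho_t$.

Independent copies of this solution solve (1), and $\mu^n\to\rho$ by the law of large numbers.

***Step 5: Proof of 2).*** Let $e_1$ be the first unit vector, and put

$$b_t(x,\nu):=e_1\,\mathbb 1\{\nu=\rho_t\text{ and }\|\rho_t\|_p=\infty\}.$$

If $\|\mu\|_p<\infty$, then $b_t(x,\cdot)$ vanishes on a narrow neighborhood of $\mu$. By Theorem 1.5, $\rho_t$ is absolutely continuous for almost every $t$, so it differs from $\mu^n_t$. The particles from Step 4 therefore also solve (1) with drift $b$.

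The flow $\rho$ satisfies the equation without drift. If it solved the martingale problem with drift $b$, then $M[\phi]=-\int_0^\cdot\rho_s[\partial_1\phi]\,\mathrm ds$ would vanish for every $\phi\in\mathcal S$, since $\mathscr Q=0$. Letting $\partial_1\phi\to1$ pointwise and boundedly gives a contradiction. □

# 5 DISCUSSION AND CONCLUDING REMARKS

**Earlier work.** For continuous coefficients, stability goes back to Vaillancourt [24] and Dawson and Vaillancourt [8]. The plan of combining an emergence of regularity with continuity at absolutely continuous measures is due to Crowell [5, 6], whose regularity proof uses Euler approximation and interpolation.

Hammersley, Šiška and Szpruch [13] used Krylov's estimate to construct weak solutions with common noise for bounded measurable coefficients that are linear in the measure. Without common noise, and with a measure-independent $\sigma$, Lacker [19] treated drifts that are continuous for setwise convergence. Tomašević [23] and Hao, Röckner and Zhang [14] treated singular kernels with $d/\alpha+2/\beta<1$, for regular diffusion coefficients and without common noise.

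**Origin of the tools.** Inserting a convex function into Itô's formula is the idea behind the Aleksandrov–Krylov estimates [16]. Our function $F$ is a discrete version of the maximal correlation functional of optimal transport; see Santambrogio [21]. Lemma 2.2 is a finite-particle relative of the evolution variational inequality for the heat flow [1]. We have not found Proposition 2.1 in the literature.

Topologies generated by the maps $\nu\mapsto\nu^{\otimes k}[f]$ appear in Eichelsbacher and Schmock [10]. Proposition 3.2 adapts stable convergence [15] and the averaging method for Young measures [2] to this nonmetrizable setting. In one dimension, Dong and Li [9] have recently studied the special role of the exponent $2$ in Sobolev estimates and in Aleksandrov's maximum principle. This is the closest work to Theorem 1.6 that we know.

**The remaining hypotheses.** The topology in Assumption 1.3 cannot be replaced by total variation. Take $\sigma=I$, $\bar\sigma=0$, and $b=e_1\mathbb 1\{\nu\text{ has finite support}\}$. This drift vanishes on a total variation neighborhood of every absolutely continuous measure. Yet the particles have drift $e_1$, and their limit does not solve the heat equation.

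The integrability of the drift is critical. For $d\ge2$, Krylov [17, Ex. 2.1] gives a drift in $\mathbb L^p([0,T]\times\mathbb R^d)$ for all $p<d+1$ for which even one particle has no solution. Finally, weak uniqueness can fail for measurable $\sigma$ when $d\ge3$ [20], so convergence is in general only along subsequences.

**What is not covered.** Under the Hölder conditions, [5] gives positive Sobolev regularity at every positive time. We claim only integrability at almost every time; without such conditions, the law at a fixed time can be singular [11]. In Theorem 1.6, the ellipticity ratio depends on $p$, and we do not determine the best exponent for a prescribed ratio.

Our results also do not contain the existence theorem of Crowell [7], which treats density-dependent drifts and Hölder diffusion coefficients through smoothed particle systems. Nor do they cover the regularization by common noise in the mean variable studied by Cardaliaguet and Jourdain [4].
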